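\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\Wk}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hartree Equation with Random Potential]{The Scattering Threshold for a Hartree Equation with Random Potential}
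\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35R60, 35P25, 60J25}

\begin{document}
\begin{abstract}
We consider the Hartree equation in dimension $d\ge3$ with a localized potential driven by a Markov process. Beceanu and Soffer proved that its solutions scatter when the nonlinearity is small. We remove the smallness assumption. For interaction kernels in $L^{d/2,\infty}$ that are $O(|x|^{-2})$ at infinity, up to a term in $L^{d/2}$, averaged Strichartz bounds hold up to a given mass if and only if Strichartz bounds hold up to that mass for the equation without potential. The potential may be large and its random part arbitrarily weak. The squared Strichartz norm has an exponential moment, and the average energy stays bounded.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}
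We study the long-time behavior of large solutions of
\begin{equation}\label{eq}
i\partial_t\psi+\Delta\psi=V(x,X_t)\psi+\N(\psi),\qquad \N(\psi)=(\chi*|\psi|^2)\psi,\qquad \psi(0)=\phi\in L^2(\R^d),
\end{equation}
where $d\ge3$. The \textbf{interaction kernel} $\chi\in L^{d/2,\infty}$ is real and even. The \textbf{driving process} $(X_t)_{t\ge0}$ is a time-homogeneous Markov process on a measurable space $Y$, with law $\P_y$ when started at $y$. Up to complex conjugation, \eqref{eq} is the equation of Beceanu and Soffer \cite{BS}, with their coupling constant absorbed into $\chi$. We write $V_y=V(\cdot,y)$ and make three assumptions throughout.

\begin{assumption}[Localized potentials]\label{a1}
The $V_y$ are real, depend measurably on $y$, and form a set that is relatively compact in $L^{d/2}$ and bounded in $L^\infty$.
\end{assumption}

\begin{assumption}[Mixing]\label{a2}
The map $t\mapsto V_{X_t}$ is right-continuous in $L^{d/2}$. There are a probability measure $\pi$ on $Y$ and constants $c_t>0$ such that
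\begin{equation}\label{doeblin}
\P_y(X_t\in\cdot\,)\ge c_t\,\pi\qquad\text{for all }y\in Y,\ t>0.
\end{equation}
\end{assumption}

\begin{assumption}[Nontrivial randomness]\label{a3}
The map $y\mapsto V_y$ is not $\pi$-almost surely constant.
\end{assumption}

The \textbf{endpoint Strichartz space} is $S(I)=L^2(I;L^{2d/(d-2),2}(\R^d))$. By a solution we mean a mild solution that lies in $C(I;L^2)\cap S(I)$ on compact intervals $I$. Its \textbf{mass} $\|\psi(t)\|_2^2$ is conserved.

A solution placed far from the origin does not feel the potential. Hence \eqref{eq} can behave no better than the deterministic equation
\begin{equation}\label{free}
i\partial_tv+\Delta v=\N(v).
\end{equation}
Let $\A(m)\in(0,\infty]$ be the supremum of $\|v\|_{S(I)}$ over all compact intervals $I$ and all solutions of \eqref{free} on $I$ of mass at most $m$. The question is whether the potential, which may trap solutions of any mass when it is frozen, creates any further obstruction to scattering.

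\subsection{Main results}
We measure the part of $\chi$ that has no inverse-square bound at infinity by
\begin{equation}\label{tail}
\tau(\chi)=\lim_{M\to\infty}\big\|\chi\,\one_{\{|x|>M,\ |\chi(x)|>M|x|^{-2}\}}\big\|_{L^{d/2,\infty}}.
\end{equation}
Thus $\tau(\chi)=0$ if $\chi$ is the sum of a function in $L^{d/2}$ and a function that is $O(|x|^{-2})$ at infinity. In particular $\tau(\chi)=0$ whenever $|\chi|$ is radial and nonincreasing. The \textbf{energy} is
\[
\En(\phi,V)=\frac12\int\big(|\nabla\phi|^2+V|\phi|^2\big)\,dx+\frac14\int(\chi*|\phi|^2)|\phi|^2\,dx.
\]

\begin{theorem}[Main result]\label{main}
There is $c_d>0$, depending only on $d$, with the following property. Let $m>0$ satisfy $m\,\tau(\chi)\le c_d$, which is no restriction if $\tau(\chi)=0$. If $\A(m)<\infty$, then there are $c,C>0$ such that the following hold for all $y\in Y$ and all $\phi$ with $0<\|\phi\|_2^2\le m$.
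\begin{enumerate}
\item[(i)] Equation \eqref{eq} has a unique global solution along every path of the process, and
\begin{equation}\label{expmoment}
\E_y\exp\Big(c\,\|\psi\|_{S(0,\infty)}^2\big/\|\phi\|_2^2\Big)\le2.
\end{equation}
Almost surely, $e^{-it\Delta}\psi(t)$ converges in $L^2$ as $t\to\infty$.
\item[(ii)] If $\phi,\tilde\phi$ have mass at most $\mu\le m$, then the corresponding solutions satisfy
\[
\E_y\|\psi-\tilde\psi\|_{S(0,\infty)}^2\le C\|\phi-\tilde\phi\|_2^{2\theta},\qquad\theta=\min(1,c/\mu).
\]
\item[(iii)] Suppose in addition that $\phi\in H^1$ and that
\begin{equation}\label{generator}
\sup_y\|\E_yV_{X_t}-V_y\|_{L^{d/2,\infty}}\les t.
\end{equation}
Then $\E_y\|\psi(t)\|_{H^1}^2+|\E_y\En(\psi(t),V_{X_t})|\le C\|\phi\|_{H^1}^2$ for all $t\ge0$, and the average energy converges as $t\to\infty$.
\end{enumerate}
Conversely, for any $\chi$ and $m$, if $\A(m)=\infty$, then for each $\Lambda$ there is $\phi$ of mass at most $m$ whose solution has $S$ norm greater than $\Lambda$ along every path.
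\end{theorem}

For arbitrary $\chi\in L^{d/2,\infty}$, both conditions on $m$ hold once $m\|\chi\|_{L^{d/2,\infty}}$ is below a dimensional constant. This gives the small-coupling theorem of \cite{BS}, with a threshold independent of $V$ and of the process. When $\tau(\chi)=0$ the range of masses is optimal. When $\tau(\chi)>0$, we do not know whether the condition $m\tau(\chi)\le c_d$ can be dropped.

For $\chi=\pm|x|^{-2}$, Ma--Miao--Rosenzweig--Zheng \cite{MMRZ} recently proved that solutions of \eqref{free} are global, with $L^{2(d+2)/d}_{t,x}$ norm bounded by a nondecreasing function of the mass. This holds for every mass in the defocusing case, and below the mass of the ground state $Q$ of $\Delta Q-Q+(|x|^{-2}*Q^2)Q=0$ in the focusing case. By the usual subdivision of the time axis, such a bound gives $\A(m)<\infty$. Their result is used only in the following corollary.

\begin{corollary}\label{cor}
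Conclusions \textup{(i)--(iii)} hold for every $m$ if $\chi=|x|^{-2}$, and for every $m<\|Q\|_2^2$ if $\chi=-|x|^{-2}$.
\end{corollary}

The soliton $e^{it}Q$ shows that the second range cannot be enlarged. The proof of Theorem \ref{main} needs a linear estimate, which we prove under Assumptions \ref{a1}--\ref{a3}. Estimates of this kind were obtained in \cite{BS} under stronger hypotheses and by a different method.

\begin{theorem}\label{linear}
Let $F$ be adapted to the process and let $i\partial_t\psi+\Delta\psi=V_{X_t}\psi+F$, $\psi(0)=\phi$. Then, uniformly in $y$,
\[
\E_y\|\psi\|_{S(0,\infty)}^2\les\|\phi\|_2^2+\E_y\|F\|_{L^1((0,\infty);L^2)}^2.
\]
\end{theorem}

\subsection{Motivation and history of the problem}
Equation \eqref{eq} is a mean-field model for bosons in a fluctuating trap of finite depth. Theorem \ref{main} says that the noise empties the trap, and that the interaction cannot prevent this below the threshold of the free equation.

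For $\chi=0$, Pillet \cite{P1,P2} proved a RAGE theorem and almost sure asymptotic completeness. Beceanu and Soffer obtained Strichartz estimates, first for potentials in fast Brownian motion \cite{BS2} and then for Markov potentials in $C(Y;L^1\cap L^\infty)$ \cite{BS}. The latter paper also proves pointwise decay estimates, which we do not consider. Like Pillet's work, it rests on the linear equation for the averaged density matrix. That equation does not close when $\chi\ne0$, and the Hartree term is treated there as a small source.

For noise that is white in time, Herr--R\"ockner--Zhang \cite{HRZ} proved scattering when the noise has finite total quadratic variation. Fan--Xu--Zhao \cite{FXZ} treated large data for the defocusing mass-critical equation on $\R^3$ with a localized noise that does not decay in time. Their noise is small in terms of the mass, and there is no trapping potential. We know of no earlier scattering result in which both the data and a persistent random trapping potential are large.

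Several ideas below come from elsewhere. The scheme of induction on mass followed by rigidity is that of Kenig--Merle \cite{KM} and Tao--Visan--Zhang \cite{TVZ}. Lemma \ref{radiation} is a uniform version of the extraction of the radiation term in Tao \cite{Tao}. The splitting into incoming and outgoing waves is due to Enss \cite{Enss}. Studying nonradiating solutions outside cones is in the spirit of Duyckaerts--Kenig--Merle \cite{DKM}, and a different Strichartz estimate in cones appears in Hassell--Jia--Wu \cite{HJW}. Hale--Raugel \cite{HR} showed for dissipative equations that compact trajectories are analytic in time. Analyticity in time was combined with unique continuation by Joly--Laurent \cite{JL} for waves and by Loyola \cite{Loy} for Schr\"odinger equations.

\subsection{Notations}
Let $2^*=\frac{2d}{d-2}$, $2_*=\frac{2d}{d+2}$, and $r=\frac{6d}{3d-4}$, so that $(3,r)$ is an admissible pair. We write $\LL=i\partial_t+\Delta$ and $S'(I)=L^2(I;L^{2_*,2})$. In $L^qL^p$ the first exponent refers to time. Lorentz spaces carry rearrangement-invariant norms $\|\cdot\|_{p,q}$. The pairing $\la f,g\ra=\int f\bar g$ is linear in $f$, the Fourier transform on $\R^d$ is unitary, and $B_R=\{|x|<R\}$. Implicit constants may depend on $d$, $m$, $\chi$, $V$ and the process, but not on the path or its starting point. Constants written $C_d$ depend only on $d$.

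\subsection{Conditions on the potential and on the process}
Assumption \ref{a2} holds for irreducible finite Markov chains, and for Brownian motion on a compact connected manifold when $V_y$ is continuous in $y$. It does not require reversibility.

It also holds in the setting of \cite{BS}, where $Y$ is compact and the paths are continuous. There the Markov semigroup $P_t=e^{-tA}$ is symmetric on $L^2(\pi)$, has a simple ground state, and has transition densities bounded by some $C_t$ (conditions C3 and C5). Such a $P_t$ is compact and positivity improving \cite[Theorem XIII.44]{RS}. So $\la f,P_tg\ra$ has a positive minimum as $f,g$ range over the weakly compact set of probability densities bounded by $C_t$. The Chapman--Kolmogorov equation then gives \eqref{doeblin} at time $3t$. Condition \eqref{generator} follows from $AV\in L^\infty_yL^{d/2,\infty}_x$.

Assumption \ref{a3} is weaker than its counterpart in \cite{BS}; for instance, it allows a square well of random depth. It cannot be omitted, since a fixed potential may have bound states.

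\subsection{Outline of proofs}
By \eqref{doeblin}, the process imitates any prescribed switching between two potentials with probability bounded below. This lets us treat the randomness as a control. In Section \ref{slinear} we compare the radiation produced by two controls and obtain Theorem \ref{linear}.

If \eqref{expmoment} failed, induction on mass would give a compact set $K\subset L^2\setminus\{0\}$ that is invariant under \emph{every} control (Section \ref{scompact}). We exclude such a set by two opposing facts. Solutions that stay in $K$ emit no radiation, and this forces them to have bounded energy (Sections \ref{scone} and \ref{sreg}). On the other hand, from every point of $K$ some control raises the energy by a definite amount (Section \ref{sheat}).

\section{Proofs}

\subsection{Deterministic estimates}
Let $\mathcal V$ be the closed convex hull of $\{V_y\}$ in $L^{d/2}$. It is bounded in $L^\infty$ and compact in $L^{d/2}$ and in $L^d$. From now on a \textbf{path} is any measurable map $V:\R\to\mathcal V$. With the weak-$*$ topology of $L^\infty(\R^{1+d})$, the paths form a compact metrizable space. We consider
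\begin{equation}\label{det}
\LL\psi=V(t)\psi+\N(\psi).
\end{equation}

We use the Strichartz estimates \cite{KT}
\[
\|w\|_{L^\infty L^2\cap S}\les\|w(t_0)\|_2+\|\LL w\|_{L^1L^2+S'},
\]
together with $\|w\|_{L^3L^r}^3\les\|w\|_{L^\infty L^2}\|w\|_S^2$. We also use local smoothing \cite{CS,KPV}:
\begin{equation}\label{smoothing}
\|w\|_{L^2H^{1/2}(B_R)}\les_R\|w(t_0)\|_2+\|\LL w\|_{L^1L^2},\qquad
\|w\|_{L^2H^1(B_R)}\les_R\|\LL w\|_{L^2L^2},
\end{equation}
the second for $w(t_0)=0$ and $\LL w$ supported in $B_R$. The inequalities of H\"older and Young in Lorentz spaces give
\begin{equation}\label{tri}
\begin{gathered}
\|\chi*(f_1f_2)\|_{d/2,\infty}\le\|\chi\|_{d/2,\infty}\|f_1\|_2\|f_2\|_2,\qquad
\|\chi*(f_1f_2)\|_\infty\les\|f_1\|_{2^*,2}\|f_2\|_{2^*,2},\\
\|(\chi*(f_1f_2))f_3\|_2\les\min\big(\|f_1f_2\|_{r/2}\|f_3\|_r,\ \|f_i\|_2\|f_j\|_{2^*,2}\|f_k\|_{2^*,2}\big)
\end{gathered}
\end{equation}
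for any permutation $(i,j,k)$ of $(1,2,3)$. So \eqref{det} is locally well-posed in $L^2$, and a solution continues as long as its $S$ norm is finite.

Suppose that $v,w$ solve \eqref{det} with the same real bounded potential, up to errors whose difference is $e$. Put $\Sigma=\|v\|_S^2+\|w\|_S^2$. The potential does not contribute to $\frac d{dt}\|v-w\|_2^2$, so Gronwall's inequality gives, on an interval of any length,
\begin{equation}\label{stab}
\begin{gathered}
\|v-w\|_{L^\infty L^2}\le e^{C\Sigma}\big(\|v(t_0)-w(t_0)\|_2+\|e\|_{L^1L^2}\big),\\
\|\N(v)-\N(w)\|_{L^1L^2}\les\Sigma\,\|v-w\|_{L^\infty L^2}.
\end{gathered}
\end{equation}
If the interval is bounded or the potential is zero, the Strichartz estimates then control $\|v-w\|_S$. In these two cases a continuity argument gives the usual \emph{stability}: near an approximate solution with bounded $S$ norm and small error there is an exact one.

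From here until the converse part of Theorem \ref{main}, we assume $\A(m)<\infty$ and consider solutions of \eqref{det} of mass at most $m$. (If $\chi=0$, any $m$ is allowed.) A solution of \eqref{free} solves \eqref{det} on $I$ with an error $O(|I|)$. By stability on short intervals, solutions of \eqref{det} are global, and
\begin{equation}\label{local}
\|\psi\|_{S(t,t+1)}\les\|\psi(0)\|_2\qquad\text{for all $t$ and all paths.}
\end{equation}

\begin{lemma}\label{weak}
Let $V_n\to V$ as paths and $\phi_n\rightharpoonup\phi$ in $L^2$. Then the solutions satisfy $\psi_n\to\psi$ in $L^2_{loc}(\R^{1+d})$, and $\psi_n(t)\rightharpoonup\psi(t)$ locally uniformly in $t$. If $\phi_n\to\phi$ in $L^2$, then $\psi_n\to\psi$ in $C_{loc}(\R;L^2)$.
\end{lemma}
\begin{proof}
On bounded time intervals, $\psi_n$ is bounded in $L^2H^{1/2}(B_R)$ and $\partial_t\psi_n$ in $L^2H^{-2}$. So a subsequence converges, in the first two senses, to a function $\psi$ that is locally in $L^\infty L^2\cap S$. Then $V_n\psi_n\to V\psi$ as distributions. Since $\chi\in L^1+L^d$, the integral of $|\chi|$ over a unit ball tends to zero as the ball goes to infinity. Hence $\chi*|\psi_n|^2\to\chi*|\psi|^2$ in $L^1_{loc}$. So $\N(\psi_n)\to\N(\psi)$ locally in measure, and therefore weakly, being locally bounded in $S'$. By uniqueness, $\psi$ is the solution with data $\phi$. The last claim follows from conservation of mass.
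\end{proof}

\begin{lemma}\label{radiation}
\textup{(a)} For $\varphi\in L^2$, the oscillation of $\la\psi(t),e^{it\Delta}\varphi\ra$ on $[T,\infty)$ tends to zero as $T\to\infty$, uniformly over all paths and solutions.

\textup{(b)} If $V_n\to V$, $\phi_n\to\phi$ in $L^2$, and $\psi\in S(0,\infty)$, then $\phi_+=\lim_{t\to\infty}e^{-it\Delta}\psi(t)$ exists and $\psi_n\to\psi$ in $L^\infty((0,\infty);L^2)$.

The same statements hold for negative times.
\end{lemma}
\begin{proof}
(a) We may take $\varphi$ in the Schwartz class. The derivative of the pairing is $-i\la(V+\chi*|\psi|^2)\psi,e^{it\Delta}\varphi\ra$. With $\frac1p=\frac12-\frac4{3d}>0$, it is
\[
O\big(\|\psi(t)\|_r\|e^{it\Delta}\varphi\|_{p,1}\big)=O\big(t^{-4/3}\|\psi(t)\|_r\big).
\]
By \eqref{local}, its integral over $[T,\infty)$ is $O(T^{-1/3})$.

(b) The limit exists because $\LL\psi\in S'(0,\infty)$. By (a) and Lemma \ref{weak}, the pairing $\la\psi_n(t),e^{it\Delta}\phi_+\ra$ is close to $\|\phi_+\|_2^2$ for all $t\ge T$, if first $T$ and then $n$ are large. Since $\|\psi_n(t)\|_2\to\|\phi_+\|_2$, the function $\psi_n(t)$ is close to $e^{it\Delta}\phi_+$ for $t\ge T$. On $[0,T]$ use Lemma \ref{weak}.
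\end{proof}

\subsection{Controls and unique continuation}
By Assumption \ref{a3}, the law of $V_y$ under $\pi$ has two distinct points $V_\pm$ in its support. Write $V_\pm=V_0\pm W$. Since $0\ne W\in L^{d/2}$, the function $W$ is not constant. A \textbf{controlled path} is one of the form $V^u(t)=V_0+u(t)W$ with $|u|\le1$.

\begin{lemma}\label{support}
Let $u:[0,T]\to\{\pm1\}$ be a step function and $\eps>0$. There is $p>0$ such that for all $y$
\[
\P_y\big(\|V_{X_t}-V^u(t)\|_{L^2((0,T);L^d)}<\eps,\ X_T\in\cdot\,\big)\ge p\,\pi.
\]
Consequently, every weak-$*$ neighborhood of a controlled path, restricted to $t\ge0$, has probability bounded below uniformly in $y$.
\end{lemma}
\begin{proof}
Fix $\eta>0$. By right-continuity there is $t_0>0$ such that each of the two events $\{\|V_{X_t}-V_\pm\|_d<\eta\text{ for }0\le t\le t_0\}$ has positive probability under $\P_\pi$. Cut $[0,T]$ into intervals of length at most $t_0$ on which $u$ is constant. Apply \eqref{doeblin} on a very short initial piece of each interval and on a very short final piece of $[0,T]$. On the remaining pieces use the two events. The Markov property gives the first claim. The second follows because such step functions are weak-$*$ dense among all controls.
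\end{proof}

\begin{lemma}\label{ucp}
Let $\Psi$ be a holomorphic map from a domain in $\C$ to $L^2_{loc}(\R^d)$ with $|i\Psi'+\Delta\Psi|\le C|\Psi|$. Then $\Psi(z)\in C^{1,\alpha}_{loc}$ for all $\alpha<1$. If all the $\Psi(z)$ vanish on a fixed set of positive measure, then $\Psi=0$.
\end{lemma}
\begin{proof}
Put $\Phi(t,s,x)=e^{s/2}\Psi(t+is)(x)$. Then $\Delta_{t,s,x}\Phi=e^{s/2}(i\Psi'+\Delta\Psi+\Psi/4)$, so $|\Delta_{t,s,x}\Phi|\les|\Phi|$. Elliptic regularity gives the first claim. For the second we argue as in \cite{dFG}. On balls centered at a density point of the zero set of $\Phi$, the local $L^\infty$ estimate gives $\|\Phi\|_{L^2(B_\rho)}\le o(1)\|\Phi\|_{L^2(B_{2\rho})}$ as $\rho\to0$. So $\Phi$ vanishes there to infinite order. By strong unique continuation for the inequality $|\Delta\Phi|\le C|\Phi|$, see \cite{JK}, $\Phi=0$.
\end{proof}

\subsection{The linear equation}\label{slinear}
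In this subsection $\chi=0$. Let $U_V(t,s)$ be the propagator along a path $V$. Put $H_\pm=-\Delta+V_\pm$, $H=H_-$, and
\[
\|\phi\|_*=\|e^{-itH}\phi\|_{S(0,1)}.
\]
Since $\|Vw\|_{L^1L^2}\les\|V\|_{L^2L^d}\|w\|_S$, Duhamel's formula gives, for all paths,
\begin{equation}\label{star}
\|U_V(\cdot,0)\phi\|_{S(0,1)}\sim\|\phi\|_*,\qquad
\|U_V(1,0)\phi-U_{V'}(1,0)\phi\|_2\les\|V-V'\|_{L^2((0,1);L^d)}\|\phi\|_*.
\end{equation}
By Lemma \ref{radiation}(a), the limit $\Omega_V\varphi=\lim_{T\to\infty}U_V(0,T)e^{iT\Delta}\varphi$ exists in $L^2$, uniformly in $V$. By Lemma \ref{weak} it is continuous in $V$. We drop the subscript when $V$ is the random path. Fix a countable set $\mathcal D$ of Schwartz functions that is dense in $L^2$.

\begin{lemma}\label{inj}
If $\phi\in L^2$ and $\E_\pi|\la\phi,\Omega\varphi\ra|^2=0$ for all $\varphi\in\mathcal D$, then $\phi=0$.
\end{lemma}
\begin{proof}
Let $E$ be the closed subspace of vectors orthogonal to the range of $\Omega_V$ for every controlled path $V$. By Lemma \ref{support} and continuity, $\phi\in E$. By concatenation of controls, $E$ is invariant under $e^{-itH_\pm}$ for $t\ge0$. It is therefore invariant under $2W$, the strong limit of $it^{-1}(e^{-itH_+}-e^{-itH_-})$ as $t\downarrow0$.

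For a real potential in $L^{d/2}\cap L^\infty$, the wave operators are complete and there is no singular continuous spectrum \cite{IS}, and there are no positive eigenvalues \cite{KoT}. So $E$ lies in the spectral subspace of $H$ for $(-\infty,0]$. Thus $H$ is a bounded operator on $E$, and $E$ embeds boundedly in the Sobolev space $H^2$. It follows that $W|_E$ is compact and self-adjoint.

If $E\ne0$, then $W|_E$ has an eigenspace $E_c\ne0$. It consists of the elements of $E$ that vanish on $\{W\ne c\}$. The Laplacian of an $H^2$ function vanishes almost everywhere on its zero set, so $HE_c\subset E_c$. Lemma \ref{ucp}, applied to $e^{-izH}f$ for $f\in E_c$, gives $E_c=0$, a contradiction.
\end{proof}

For rational $0<a<b<1$, let $u=1$ on $[a,b]$ and $u=-1$ elsewhere, and set
\begin{equation}\label{Tab}
T_{ab}\phi=U_{V^u}(1,0)\phi-e^{-iH}\phi=-2ie^{-i(1-b)H}\int_a^be^{-i(b-s)H_+}We^{-isH}\phi\,ds.
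\end{equation}
Let $\nu_1,\nu_2,\dots$ enumerate the seminorms $\phi\mapsto(\E_\pi|\la T_{ab}\phi,\Omega\varphi\ra|^2)^{1/2}$, $\varphi\in\mathcal D$. They measure how much a change of control changes the radiation.

\begin{lemma}\label{obs}
For $g\in C_c^\infty$ and $\eps>0$ there is $n$ such that $|\la\phi,g\ra|\le\eps\|\phi\|_*+n\sum_{j\le n}\nu_j(\phi)$ for all $\phi\in L^2$.
\end{lemma}
\begin{proof}
Otherwise there are $\phi_n$ with $\|\phi_n\|_*=1$, $|\la\phi_n,g\ra|\ge\eps$, and $\nu_j(\phi_n)\to0$ for every $j$. Here we used that
\[
\la\phi,g\ra=\int_0^1\la e^{-isH}\phi,\,g-i(1-s)Hg\ra\,ds
\]
is a bounded functional of $e^{-isH}\phi\in S(0,1)$. For the same reason, a subsequence of $e^{-itH}\phi_n$ converges weakly in $S(0,1)$ to a \emph{nonzero} solution $\psi$ of $i\partial_t\psi=H\psi$. It may have infinite mass.

The vectors $T_{ab}\phi_n$ converge weakly in $L^2$ to the right side of \eqref{Tab} with $\psi(s)$ in place of $e^{-isH}\phi$. By Fatou's lemma and Lemma \ref{inj}, this limit is zero. So $\int_a^be^{isH_+}W\psi(s)\,ds=0$ for all rational $a<b$, whence $W\psi=0$.

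As $V_-$ is bounded, $e^{-sH}$ is a holomorphic semigroup on $L^{2^*}$. The function $\Psi(t-is)=e^{-sH}\psi(t)$ is holomorphic for $0<t<1$, $s>0$, satisfies $i\Psi'=H\Psi$, and tends to $\psi$ in $L^2L^{2^*}$ as $s\downarrow0$. So $W\Psi$ is holomorphic with zero boundary values on $(0,1)$, and vanishes. By Lemma \ref{ucp}, $\Psi=0$. This contradicts $\psi\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Put $\Theta=\|\phi\|_2+\|F\|_{L^1L^2}$ and assume $\E_y\Theta^2<\infty$. Then $\|\psi\|_{L^\infty L^2}\le\Theta$ and $\|\psi\|_{S(t,t+1)}\les\Theta$. We work on $(0,L)$, with constants independent of $L$.

\emph{Step 1: reduction to finitely many test functions.} The functions $V\one_{|x|>R}$ are uniformly small in $L^{d/2}$. So for some $R$ the Strichartz estimates give $\|\psi\|_S\les\Theta+\|\psi\|_{L^2L^2(B_R)}$. Let $\psi_1$ be the Duhamel integral of $V\one_{|x|\le R'}\psi$. Given $\eps$, for large $R'$ we have
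\[
\|\psi-\psi_1\|_{L^2L^2(B_R)}\le C\Theta+\eps\|\psi\|_S,\qquad\|\psi_1\|_{L^2H^1(B_R)}\le C_{R'}\|\psi\|_S,
\]
the latter by \eqref{smoothing}. By Rellich's theorem there is an orthogonal projection $\Pi$ in $L^2(B_R)$, onto the span of finitely many $g_l\in C_c^\infty(B_R)$, with $\|(1-\Pi)\psi_1\|_{L^2L^2(B_R)}\le\eps\|\psi\|_S$. For small $\eps$ we get
\begin{equation}\label{finite}
\|\psi\|_{S(0,L)}\les\Theta+\sum_l\|\la\psi(t),g_l\ra\|_{L^2(0,L)}.
\end{equation}

Call a seminorm $\nu$ on $L^2$ \emph{negligible} if for each $\eps>0$ there is $C_\eps$, independent of $\phi$, $F$, $y$, $L$, with
\[
\E_y\int_0^L\nu(\psi(t))^2dt\le C_\eps\E_y\Theta^2+\eps\,\E_y\|\psi\|_{S(0,L)}^2.
\]
By \eqref{finite} it suffices to show that each $|\la\cdot,g_l\ra|$ is negligible. From \eqref{star},
\begin{equation}\label{starint}
\int_0^L\|\psi(t)\|_*^2\,dt\les\Theta^2+\|\psi\|_{S(0,L)}^2.
\end{equation}
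So by Lemma \ref{obs} it suffices to show that each $\nu_j$ is negligible.

\emph{Step 2: outgoing test functions.} For $\varphi\in\mathcal D$ we claim that along every path
\begin{equation}\label{out}
\|\la\psi(t),e^{iT\Delta}\varphi\ra\|_{L^2(0,L)}\le C_T\Theta+\eps_T\|\psi\|_{S(0,L)},\qquad\lim_{T\to\infty}\eps_T=0.
\end{equation}
Write Duhamel's formula backward from time $L$. The terms containing $\psi(L)$ and $F$ contribute $C_T\Theta$. What remains is $\int_t^L\la G(s),e^{i(s-t+T)\Delta}\varphi\ra\,ds$, with $G=\one_{(0,L)}V\psi$. The part of $G$ in $B_R$ contributes at most $C_RT^{1-d/2}\|\psi\|_S$, by the dispersive estimate and Young's inequality. The part outside $B_R$ has $S'$ norm $o(1)\|\psi\|_S$ as $R\to\infty$. The integral equals $\la D_TG(t-T),\varphi\ra$, where
\[
D_TG(t)=\int_{t+T}^\infty e^{i(t-s)\Delta}G(s)\,ds,
\]
so it is enough to bound $D_T:S'\to S$ uniformly in $T$. By scaling we may take $T=2$, and $D_0$ is bounded. For $t\in[k,k+1]$, split $(D_0-D_2)G(t)=\int_t^{t+2}$ at $s=k+2$. The Strichartz estimate for the first part and the dispersive estimate for the second bound the $S(k,k+1)$ norm by $C\|G\|_{S'(k,k+3)}$. Summing the squares proves \eqref{out}.

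\emph{Step 3: the $\nu_j$ are negligible.} Put $z_T=U(0,T)e^{iT\Delta}\varphi$. Since $\|T_{ab}f\|_2\les\|f\|_*$,
\[
\nu_j(f)^2\les o(1)\|f\|_*^2+\sum_{v\in\{u,-1\}}\E_\pi|\la U_{V^v}(1,0)f,z_T\ra|^2\qquad(T\to\infty).
\]
Fix $\eps$, and let $A$ and $p$ be the event and the constant given by Lemma \ref{support} for $v$ on $[0,1]$. Let $h\le1$ be the density of $p\pi$ with respect to $\P_y(A,X_1\in\cdot\,)$. The probability measure $p^{-1}\one_Ah(X_1)\P_y$ is carried by $A$ and is at most $p^{-1}\P_y$. Under it, $(X_{1+t})_{t\ge0}$ has law $\P_\pi$. Hence \eqref{star} gives, for every $y$,
\[
\E_\pi|\la U_{V^v}(1,0)f,z_T\ra|^2\les\eps^2\|f\|_*^2+p^{-1}\E_y|\la U(T+1,0)f,e^{iT\Delta}\varphi\ra|^2,
\]
and $p$ does not depend on $T$. Apply this with $(f,y)$ replaced by $(\psi(t),X_t)$ and use the Markov property. Note that
\[
\|U(t+T+1,t)\psi(t)-\psi(t+T+1)\|_2\le\int_t^{t+T+1}\|F(s)\|_2\,ds,
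\]
and the right side has $L^2_t$ norm at most $(T+1)^{1/2}\Theta$. Integrate in $t$ and use \eqref{starint}, and \eqref{out} on $(0,L+T+1)$. We obtain
\[
\E_y\int_0^L\nu_j(\psi(t))^2dt\les C_{\eps,T}\E_y\Theta^2+\big(o(1)+\eps^2+p^{-1}\eps_T^2\big)\E_y\|\psi\|_{S(0,L)}^2.
\]
It remains to choose first $\eps$ small and then $T$ large.
\end{proof}

\subsection{Reduction to a compact invariant set}\label{scompact}
We return to \eqref{eq}. Here $S$ means $S(0,\infty)$ unless an interval is shown. Put
\[
p_\Lambda(\phi)=\inf_y\P_y(\|\psi\|_S\le\Lambda).
\]
A sequence $\phi_n$ of masses at most $m$ is \textbf{divergent} if $p_\Lambda(\phi_n)\to0$ for every $\Lambda$. Our goal in this subsection is the following.

\begin{proposition}\label{compact}
If a divergent sequence exists, then there is a nonempty compact set $K\subset\{0<\|\phi\|_2^2\le m\}$ that is invariant under the forward flow of \eqref{det} along every controlled path.
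\end{proposition}

We begin with two probabilistic observations. The first is Khas'minskii's argument \cite{Kh}. If $p_\Lambda\ge p$ on all data of mass $\mu$, then for such data
\begin{equation}\label{khas}
\P_y\big(\|\psi\|_S^2>j(\Lambda^2+C\mu)\big)\le(1-p)^j,\qquad j\ge1.
\end{equation}
Indeed, let $k_0=0$ and let $k_j$ be the first integer with $\|\psi\|_{S(k_{j-1},k_j)}>\Lambda$. The Markov property gives $\P_y(k_j<\infty)\le(1-p)^j$, and \eqref{local} bounds the overshoot.

Second, for every $C_0$ there is $\Lambda=\Lambda(C_0)$ such that for all $\phi$ and $y$, with probability at least $3/4$,
\begin{equation}\label{boot}
\text{for all }t:\qquad\|\N(\psi)\|_{L^1((0,t);L^2)}\le C_0\ \Longrightarrow\ \|\psi\|_{S(0,t)}\le\Lambda/2.
\end{equation}
This follows from Chebyshev's inequality and Theorem \ref{linear}, with $F$ equal to $\N(\psi)$ until its $L^1L^2$ norm reaches $C_0$ and zero afterward. In the next two lemmas we prove the reverse implication
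\begin{equation}\label{boot2}
\|\psi\|_{S(0,t)}\le\Lambda\ \Longrightarrow\ \|\N(\psi)\|_{L^1((0,t);L^2)}\le C_0.
\end{equation}
By continuity in $t$, the two together keep $\|\psi\|_{S(0,t)}$ below $\Lambda$.

Let $\rho(\phi)=\sum_j2^{-j}|\la\phi,e_j\ra|$ for an orthonormal basis $(e_j)$. A bounded sequence tends weakly to zero exactly when $\rho(\phi_n)\to0$.

\begin{lemma}\label{return}
There are $\Lambda_0,\delta>0$ with the following property. Let $\kappa\le\infty$ be the first integer $k\ge0$ with $\rho(\psi(k))\ge\delta$. Then $\P_y(\|\psi\|_{S(0,\kappa)}\le\Lambda_0)\ge3/4$ for all $\phi$ and $y$.
\end{lemma}
\begin{proof}
Let $v$ solve \eqref{free} with data $\phi$. Since $\A(m)<\infty$, there is a uniform $C_0$ with $\|\N(v)\|_{L^1L^2}\le C_0-1$. Take $\Lambda_0=\Lambda(C_0)$. It suffices to prove \eqref{boot2} for finite $t=t_1\le\kappa$ when $\delta$ is small.

Assume $\|\psi\|_{S(0,t_1)}\le\Lambda_0$. Let $G=\one_{(0,t_1)}V\psi$, and let $\LL\zeta=G$, $\zeta(0)=0$. Then $\zeta$ is bounded in $L^\infty L^2\cap S$. By Lemma \ref{weak} and the compactness of $\mathcal V$ in $L^d$,
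\begin{equation}\label{smallG}
\sup_k\|G\|_{L^1((k,k+1);L^2)}\to0\quad\text{as }\delta\to0,
\end{equation}
uniformly over paths and data. We claim that also $\|\zeta\|_{L^3L^r}\to0$.

The part of $G$ outside $B_R$ is small in $S'$ for large $R$. The rest, $G'$, has norm at most $C_R$ in $L^2(L^1\cap L^2)$. Let $g_T(t)$ be this norm restricted to $(t-2T,t)$, so that $\|g_T\|_{L^3}\les C_RT^{1/3}$. The function
\[
\int_{t-2T}^{t-T}e^{i(t-s)\Delta}G'(s)\,ds
\]
has $L^2$ norm $O(g_T(t))$ by the Strichartz estimate, and $L^\infty$ norm $O(T^{(1-d)/2}g_T(t))$ by the dispersive estimate. By interpolation its $L^3L^r$ norm is $O(C_RT^{-(d-2)/(3d)})$. Summing dyadically, the region $t-s\ge T$ contributes little for large $T$. The region $t-s\le T$ contributes at most $C(\sum_ka_k^3)^{1/3}$, where $a_k=\|G'\|_{L^1((k-T,k+1);L^2)}$. Since $\sum a_k^2\le C_{R,T}$ and $\sup a_k\to0$ by \eqref{smallG}, the claim follows.

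On $(0,t_1)$, the function $\psi-\zeta$ has data $\phi$ and solves \eqref{free} with error $\N(\psi)-\N(\psi-\zeta)$. This error is small in $L^1L^2$ by \eqref{tri}. By \eqref{stab}, $\|\N(\psi)-\N(v)\|_{L^1L^2}\le1$ on $(0,t_1)$ for small $\delta$. This proves \eqref{boot2}.
\end{proof}

Suppose now that divergent sequences exist, and let $m_c$ be the infimum of $\liminf\|\phi_n\|_2^2$ over them. A diagonal argument gives a divergent sequence whose masses tend to $m_c$. We call such sequences \textbf{critical}.

\begin{lemma}\label{split}
A critical sequence with a nonzero weak limit converges strongly.
\end{lemma}
\begin{proof}
Otherwise $\phi_n\rightharpoonup\phi$ with $0<\|\phi\|_2^2<m_c$. Then, for large $n$, both $\phi$ and $\phi_n-\phi$ have mass at most some $m'<m_c$. Let $a$ and $b_n$ be their solutions along the same path. No divergent sequence has masses at most $m'$, so some $p_\Lambda$ is bounded below on that ball. By \eqref{khas} there is $\Lambda_1$ such that
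\begin{equation}\label{ab}
\|a\|_S+\|b_n\|_S\le\Lambda_1
\end{equation}
with probability at least $1/2$, for every $y$.

We claim that $\N(a+b_n)-\N(a)-\N(b_n)\to0$ in $L^1L^2$, uniformly over the paths satisfying \eqref{ab}. Take such paths $V_n$, with $V_n\to V$, and call the solutions $a_n,b_n$. By Lemma \ref{weak}, $b_n\to0$ in $L^2_{loc}$, and the limit $a_\infty$ of $a_n$ has $\|a_\infty\|_S\le\Lambda_1$. By Lemma \ref{radiation}(b) and interpolation, $a_n\to a_\infty$ in $L^3L^r$. By \eqref{tri} and density, we may replace $a_n$ in the cross terms by a fixed $a\in C_c(\R^{1+d})$. There are three kinds of terms.
\begin{itemize}
\item Those containing $\chi*(a\bar b_n)$ or its conjugate tend to zero, because $a\bar b_n\to0$ in $L^{3/2}L^{r/2}$ (note that $r/2\le2$).
\item In $(\chi*|a|^2)b_n$, approximate $\chi*|a|^2$ in $L^{3/2}L^{3d/2}$ by functions in $C_c$.
\item In $(\chi*|b_n|^2)a$, the first factor is bounded in $L^{3/2}L^{3d/2}$ and tends to zero in $L^1_{loc}$, as in Lemma \ref{weak}. So it tends to zero in $L^1L^2$ on compact sets.
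\end{itemize}
This proves the claim.

Under \eqref{ab} we have $\|\N(a+b_n)\|_{L^1L^2}\le C_0-1$, with $C_0$ depending on $\Lambda_1$. Put $\Lambda=\Lambda(C_0)$. By the claim and \eqref{stab}, for large $n$ the solution $\psi_n$ satisfies \eqref{boot2} for all $t$ whenever \eqref{ab} holds. With \eqref{boot} this gives $p_\Lambda(\phi_n)\ge1/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $K_0$ be the set of strong limits of critical sequences. It is closed, and every sequence in $K_0$ differs by $o(1)$ from a critical sequence.

\emph{Step 1: the form of critical sequences.} Let $\phi_n$ be critical. Choose $\Lambda_n\to\infty$ and $y_n$ with $\P_{y_n}(\|\psi_n\|_S\le\Lambda_0+\Lambda_n)\to0$. By Lemma \ref{return}, for large $n$ the event $\{\kappa<\infty,\ \|\psi_n\|_{S(0,\kappa)}\le\Lambda_0\}$ has probability at least $1/2$. By the Markov property at $\kappa$, we can pick one path in this event for each $n$ so that, with $t_n=\kappa$,
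\[
\|\psi_n\|_{S(0,t_n)}\le\Lambda_0,\qquad\rho(\psi_n(t_n))\ge\delta,\qquad p_{\Lambda_n}(\psi_n(t_n))\to0.
\]
By Lemma \ref{split}, a subsequence of $\psi_n(t_n)$ converges strongly. In particular $K_0\ne\emptyset$ and $m_c>0$.

Shift time by $t_n$ and pass to a subsequence along which the shifted paths converge. If $t_n$ is bounded, then $\phi_n$ has a convergent subsequence by Lemma \ref{weak}. If $t_n\to\infty$, the limiting solution lies in $S(-\infty,0)$, and Lemma \ref{radiation}(b) gives
\begin{equation}\label{incoming}
\phi_n=e^{-it_n\Delta}\phi_-+o(1)\ \text{ in }L^2,\qquad\|\phi_-\|_2^2=m_c.
\end{equation}

\emph{Step 2: $K_0$ is invariant.} Let $\phi_n\to\phi$ be critical, and let $\phi'$ be the state reached from $\phi$ at time $T$ along a controlled path. Fix $\eps$ and $\Lambda$. By Lemmas \ref{weak} and \ref{support}, there is $p>0$ with $\P_y(\|\psi_n(T)-\phi'\|_2<\eps)\ge p$ for all $y$ and all large $n$. Let $C_T$ bound $\|\psi_n\|_{S(0,T)}$, and choose a large $n$ and a point $y$ with $\P_y(\|\psi_n\|_S\le C_T+\Lambda)<p\eps$. By the Markov property at $T$, some $\phi''$ within $\eps$ of $\phi'$ has $p_\Lambda(\phi'')<\eps$. Hence $\phi'\in K_0$.

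\emph{Step 3: compactness.} Fix $\phi_0\in K_0$. Let $K\subset K_0$ be the closure of the set of states reachable from $\phi_0$ along controlled paths. It is invariant. Let $\phi_n$ be reached at time $T_n$, and suppose that no subsequence converges. Then \eqref{incoming} holds along a subsequence, with $t_n\to\infty$. Translate the solution joining $\phi_0$ to $\phi_n$ to the interval $[-t_n-T_n,-t_n]$. Lemma \ref{radiation}(a) gives
\[
m_c+o(1)=\la\phi_n,e^{-it_n\Delta}\phi_-\ra=\la\phi_0,e^{-i(t_n+T_n)\Delta}\phi_-\ra+o(1)=o(1).
\]
This contradiction shows that $K$ is compact.
\end{proof}

\subsection{Strichartz estimates outside cones}\label{scone}
A solution that stays in $K$ has infinite $S$ norm. We will see that its norm outside a cone around the time axis is finite. Fix $N\ge1$. For $t_0\in\R$ and $0<\lambda\le1$ let
\[
\Gamma_{t_0,\lambda}=\{(t,x):|t-t_0|\le N^{-2}\ \text{ or }\ |x|\ge\lambda N|t-t_0|\},
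\]
and define the time-translation invariant norms
\[
\|w\|_Z=\|w\|_{L^\infty L^2}+\sup_{t_0,\lambda}\lambda\|\one_{\Gamma_{t_0,\lambda}}w\|_{S(\R)},\qquad
\|F\|_{Z'}=\sup_{t_0,\lambda}\lambda\|\one_{\Gamma_{t_0,\lambda}}F\|_{S'(\R)}.
\]
Since $\|\one_{|x|\ge R}\la x\ra^{-2}\|_d\le C_d\la R\ra^{-1}$, we have $\lambda\|\one_{\Gamma_{t_0,\lambda}}\la x\ra^{-2}\|_{L^2L^d}\le C_dN^{-1/2}$. So for any function $q(t,x)$ and any $M\ge0$,
\begin{equation}\label{mult}
\|qw\|_{Z'}\le C_d\Big(MN^{-1/2}+\big\|(|q|-M\la x\ra^{-2})_+\big\|_{L^\infty L^{d/2,\infty}}\Big)\|w\|_Z.
\end{equation}

Write $1=\sigma_0(\xi)+\sum_e\sigma_e(\xi)$, where $e$ runs over the $2d$ signed coordinate vectors. Here $\sigma_0\in C_c^\infty$, and $\sigma_e$ is a symbol of order zero supported where $|\xi|\ge1$ and $\xi\cdot e\ge|\xi|/(2\sqrt d)$. Let $k_e(s,\cdot)$ be the convolution kernel of $\sigma_e(D)e^{-is\Delta}$. There is $\gamma=\gamma_d\in(0,1)$ such that for all $\alpha$ and $j$
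\begin{equation}\label{enss}
|\partial_x^\alpha k_e(s,x-z)|\le C_{d,\alpha,j}(|x|+|s|)^{-j}\quad\text{if}\quad s\,x\cdot e\ge0,\ \ |x|+|s|\ge1,\ \ |z|\le\gamma(|x|+|s|).
\end{equation}
Indeed, the gradient of the phase satisfies $|x-z+2s\xi|\gtrsim|x|+|s||\xi|$ on the support of $\sigma_e$. So each integration by parts in $\xi$ gains $|\xi|^{-1}(|x|+|s|)^{-1}$.

Call $w$ \textbf{nonradiating} if $e^{-it\Delta}w(t)\rightharpoonup0$ as $t\to\pm\infty$. Any $w$ with relatively compact range in $L^2$ is nonradiating. We measure low frequencies by
\[
|w|_N=\sup_{t_0}N^2\int_{t_0}^{t_0+N^{-2}}\|\sigma_0(D/N)w(t)\|_2\,dt.
\]

\begin{proposition}\label{cone}
Let $w\in C_b(\R;L^2)$, with $\LL w\in S'$ locally in time. Then
\begin{equation}\label{cone1}
\|w\|_Z\le C_d\big(\|w\|_{L^\infty L^2}+\|\LL w\|_{Z'}\big).
\end{equation}
Both this and \eqref{mult} remain true if all the sets $\Gamma_{t_0,\lambda}$ are cut down to $|t-t_0|\le L$, for any $L\ge1$. If $w$ is nonradiating, then
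\begin{equation}\label{cone2}
\|w\|_Z\le C_d\big(|w|_N+\|\LL w\|_{Z'}\big).
\end{equation}
\end{proposition}
\begin{proof}
By scaling and translation take $N=1$ and $t_0=0$. In this proof all constants depend only on $d$.

\emph{Step 1: an estimate outside a cylinder.} Let $A=2/\gamma$. We show that for a compact interval $I$, $v\in C(I;L^2)$, and $\ell>0$,
\begin{equation}\label{cyl}
\|\one_{|x|\ge A\ell}v\|_{S(I)}\les(1+|I|^{1/2}/\ell)\|v\|_{L^\infty L^2}+\|\one_{|x|\ge\ell}\LL v\|_{S'(I)}.
\end{equation}
By scaling take $\ell=1$, and call the right side $J$. Let $v_1$ be the Duhamel integral of $\one_{|x|\ge1}\LL v$, so that $\|v_1\|_{L^\infty L^2\cap S}\les J$. Let $v_2=\beta(v-v_1)$, where $\beta$ is smooth, zero on $B_1$, and one outside $B_2$. Then $f=\LL v_2=[\Delta,\beta](v-v_1)$ is supported in $|x|\le2$, and
\[
\|v_2\|_{L^\infty L^2}\les J,\qquad\|f\|_{L^2H^{-1}}\les\|v-v_1\|_{L^2(I\times B_2)}\les J.
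\]
Since $\|\sigma_0(D)f\|_{S'}\les J$, the Strichartz estimates bound $\sigma_0(D)v_2$.

Represent $\sigma_e(D)v_2(t,x)$ by Duhamel's formula from the right endpoint of $I$ if $x\cdot e\ge0$, and from the left endpoint otherwise. The two free waves have $S$ norm $O(J)$. For $|x|\ge A$, \eqref{enss} bounds the integral term by
\[
C_j\int_I(|x|+|t-s|)^{-j}\|f(s)\|_{H^{-1}}\,ds.
\]
By Young's inequality this also has $S$ norm $O(J)$ on $|x|\ge A$. This proves \eqref{cyl}.

\emph{Step 2: from cylinders to cones.} For $1\le t\le L$ define $v$ by the pseudoconformal transformation
\[
w(t,x)=t^{-d/2}e^{i|x|^2/4t}v(-1/t,x/t).
\]
It preserves the $L^\infty L^2$ and $S$ norms of the function and the $S'$ norm of its image under $\LL$. It maps $\{|x|\ge\lambda t\}$ to $\{|x|\ge\lambda\}$, and the new time interval has length less than one. So \eqref{cyl} with $\ell=\lambda/A$ gives
\[
\lambda\|\one_{|x|\ge\lambda t}w\|_{S(1,L)}\les\|w\|_{L^\infty L^2}+(\lambda/A)\|\one_{|x|\ge(\lambda/A)t}\LL w\|_{S'(1,L)}.
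\]
Negative times are symmetric, and $|t|\le1$ is covered by the Strichartz estimates. This proves \eqref{cone1} and its truncated form. The proof of \eqref{mult} is unaffected by the truncation.

\emph{Step 3: nonradiating functions.} It remains to bound $\|w(0)\|_2$ by the right side of \eqref{cone2}. Let $F=\LL w$. For $0\le t\le1$ we have $\|\sigma_0(D)w(0)\|_2\le\|\sigma_0(D)w(t)\|_2+C\|F\|_{Z'}$, and we average in $t$.

Next, $w(0)$ is the weak limit of $i\int_0^Te^{-is\Delta}F(s)\,ds$, both as $T\to+\infty$ and as $T\to-\infty$. To estimate $\sigma_e(D)w(0)$, use the first limit where $x\cdot e\ge0$ and the second elsewhere. The part of $F$ in $\Gamma_{0,\gamma}$ contributes $O(\|F\|_{Z'})$ by the Strichartz estimates. The rest is supported where $|s|\ge1$ and $|z|\le\gamma|s|$. By \eqref{enss} it contributes at most
\[
C_j\int_{|s|\ge1}(|x|+|s|)^{-j}|s|^d\|F(s)\|_{2_*,2}\,ds.
\]
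This has $L^2_x$ norm $O(\|F\|_{Z'})$, because $\|F\|_{S'(s,s+1)}\le\|F\|_{Z'}$ for every $s$.
\end{proof}

\subsection{Regularity of solutions with compact orbit}\label{sreg}
The condition $m\tau(\chi)\le c_d$ enters the argument only through the next proposition. We assume it from now on.

\begin{proposition}\label{regular}
Let $u\in C^1(\R;[-1,1])$ have bounded derivative. Let $\psi$ solve \eqref{det} on $\R$ along $V^u$, with relatively compact range in $L^2$. If $c_d$ is small enough, then $\psi\in C_b^1(\R;L^2)\cap C_b(\R;H^2)$.

If $u=0$, then $\psi$ extends to a strip around $\R$ as a bounded holomorphic function with values in $H^2$. There it satisfies $i\psi'+\Delta\psi=q\psi$, with $q(z,x)$ bounded.
\end{proposition}
\begin{proof}
\emph{Step 1: the mean field.} For each $\eps>0$ there is $M$ such that for all $t$ and all $f$ with $\|f\|_2=1$,
\begin{equation}\label{decomp}
\big\|\big(|\chi|*|f\psi(t)|-M\la x\ra^{-2}\big)_+\big\|_{d/2,\infty}\le\sqrt m\,\tau(\chi)+3\eps.
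\end{equation}
To see this, restrict $\psi(t)$ to $\{|x|\le R,\ |\psi(t)|\le R\}$. By compactness this costs at most $\eps$ for large $R$. The product $f\psi(t)$ is then supported in $B_R$ and bounded in $L^1\cap L^2$. Next remove from $\chi$ the part that appears in \eqref{tail}, at a cost of $\sqrt m\,\tau(\chi)+\eps$. Fix $s<d/2$ close to $d/2$. What is left of $|\chi|$ is at most $C\la x\ra^{-2}+\chi_1$, with $\chi_1$ as small in $L^s$ as we wish. The first term contributes $O(\la x\ra^{-2})$. The second contributes at most $\eps$ in $L^{d/2}$, by Young's inequality. This proves \eqref{decomp}. Also, $(|V^u|-M\la x\ra^{-2})_+$ is uniformly small in $L^{d/2}$ for large $M$.

\emph{Step 2: the linearized equation.} By \eqref{mult} and \eqref{decomp}, multiplication by $V^u+\chi*|\psi|^2$ has norm at most $C_dm\tau(\chi)+o(1)$ from $Z$ to $Z'$, as $N\to\infty$. The truncated $Z$ norms of $\psi$ are finite by \eqref{local}. So for small $c_d$ and large $N$ we can absorb the last term in the truncated form of \eqref{cone1}. Letting $L\to\infty$ gives $\|\psi\|_Z\le C_d\sqrt m$.

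Consider real-linear operators of the form
\[
\mathcal Mw=\big(\tilde V+\chi*|\psi_1|^2\big)w+\big(\chi*(w\bar\psi_2+\psi_3\bar w)\big)\psi_4,
\]
where $\tilde V$ is a time translate of $V^u$ and the $\psi_j$ are time translates of $\psi$. Apply \eqref{mult} and \eqref{decomp} again, using the $Z$ norm of $\psi_4$ and the $L^\infty L^2$ norm of $w$ in the second term. This gives $\|\mathcal M\|_{Z\to Z'}\le C_dm\tau(\chi)+o(1)$. Fix $c_d$ and then $N$ so that this can be absorbed in \eqref{cone2}.

Let $\ZZ$ be the space of nonradiating $w\in C_b(\R;L^2)$ with $\|w\|_\ZZ=\|w\|_Z+\|\LL w\|_{Z'}<\infty$. We have shown that $\psi\in\ZZ$ and that
\begin{equation}\label{apriori}
\|w\|_\ZZ\les|w|_N+\|\LL w-\mathcal Mw\|_{Z'}\qquad\text{for }w\in\ZZ.
\end{equation}
By \eqref{tri} and \eqref{mult}, the map $(f_1,f_2,f_3)\mapsto(\chi*(f_1\bar f_2))f_3$ is bounded from $Z^3$ to $Z'$.

\emph{Step 3: difference quotients.} Let $w\in\ZZ$ and $\delta_hw=(w(\cdot+h)-w)/h\in\ZZ$. From $\dot w=i\Delta w-i\LL w$ and Bernstein's inequality,
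\begin{equation}\label{low}
|\delta_hw|_N\le|\dot w|_N\les_N\|w\|_\ZZ.
\end{equation}
Moreover, if $\|\delta_hw\|_\ZZ$ stays bounded as $h\to0$, then $\dot w\in\ZZ$. Indeed, its norm is finite by weak lower semicontinuity, and it is continuous in $L^2$ by the Strichartz estimates. For Schwartz $\varphi$ put $g(t)=\la\dot w(t),e^{it\Delta}\varphi\ra$. As $|t|\to\infty$, we have $\int_t^{t+1}|\dot g|\to0$ because $\|e^{it\Delta}\varphi\|_{2^*,2}\to0$. Also $\int_t^{t+1}g\to0$, by an integration by parts. So $g\to0$, and $\dot w$ is nonradiating.

Now $\LL\delta_h\psi=\mathcal M\delta_h\psi+(\delta_hu)W\psi$ for a suitable $\mathcal M$. By \eqref{apriori} and \eqref{low}, $\dot\psi\in\ZZ$. In particular $\psi$ and $\dot\psi$ are bounded in $S(t,t+1)$ uniformly in $t$, so $\psi\in C_b(\R;L^{2^*,2})$. Then $\chi*|\psi|^2\in C_b(\R;L^\infty)$, and the equation gives $\Delta\psi\in C_b(\R;L^2)$. This proves the first assertion.

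\emph{Step 4: analyticity.} Let $u=0$, and suppose that $\psi,\dots,\psi^{(k)}\in\ZZ$ for some $k\ge1$. By Leibniz' rule,
\[
\LL\psi^{(k)}-\mathcal M\psi^{(k)}=\sum_{\substack{i+j+l=k\\ i,j,l<k}}\frac{k!}{i!\,j!\,l!}\big(\chi*(\psi^{(i)}\overline{\psi^{(j)}})\big)\psi^{(l)}.
\]
Apply $\delta_h$. Apart from a term $\mathcal M\delta_h\psi^{(k)}$, only the quotients $\delta_h\psi^{(j)}$ with $j<k$ appear in the cubic terms, and $\|\delta_h\psi^{(j)}\|_Z\le\|\psi^{(j+1)}\|_Z$. So Step 3 gives $\psi^{(k+1)}\in\ZZ$, and by induction all derivatives lie in $\ZZ$.

By \eqref{apriori} and \eqref{low}, the numbers $a_k=\|\psi^{(k)}\|_\ZZ/k!$ satisfy
\[
a_k\le C\Big(a_{k-1}+\sum_{i+j+l=k;\ i,j,l<k}a_ia_ja_l\Big),\qquad k\ge1.
\]
So $\sum_{k\ge1}a_kz^k$ is majorized by the solution of $A=C(z(a_0+A)+3a_0A^2+A^3)$ with $A(0)=0$. That solution is holomorphic near $0$ by the implicit function theorem. Hence $a_k\le C_1^{k+1}$ for some $C_1$.

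As in Step 3, this gives bounds of the same form for $\psi^{(k)}/k!$ in $L^\infty(L^2\cap L^{2^*,2})$. So $\psi$ extends to a strip with values in $L^2\cap L^{2^*,2}$. The equation extends with $q(z)=V_0+\chi*\big(\psi(z)\overline{\psi(\bar z)}\big)$, which is bounded by \eqref{tri}. It gives the $H^2$ bound on a smaller strip.
\end{proof}

\subsection{Raising the energy}\label{sheat}
For $u\in C_c^\infty((0,\infty);[-1,1])$, let $\psi^u$ be the solution along $V^u$ with data $\phi$. Define the \textbf{work} done by the control as
\[
\Wk(\phi,u)=\int_0^\infty\dot u(t)\int W|\psi^u(t)|^2\,dx\,dt.
\]
It is continuous in $\phi\in L^2$. For solutions in $C^1L^2\cap CH^2$ it is twice the change in energy. Formally, a short pulse of either sign does on average a work proportional to $\int|\nabla W|^2|\psi|^2$; this is the Thomas--Reiche--Kuhn sum rule. Our $W$ is only bounded, so we need a more precise computation.

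\begin{proposition}\label{heat}
Let $\psi\ne0$ solve \eqref{det} on $\R$ with the constant potential $V_0$, and let its range be relatively compact in $L^2$. Then $\Wk(\psi(0),u)>0$ for some $u$.
\end{proposition}
\begin{proof}
Suppose that $\Wk(\psi(0),u)\le0$ for all $u$. By Proposition \ref{regular}, $\psi$ is analytic in time with values in $H^2$.

\emph{Step 1: the second variation.} Let $u\in C_c^\infty(0,\infty)$ be real. By \eqref{tri} and \eqref{stab}, $\psi^{\lambda u}=\psi+\lambda w+O(\lambda^2)$ in $L^\infty L^2$ on bounded intervals, where $w(0)=0$ and
\[
\LL w=\mathcal M(t)w+uW\psi,\qquad\mathcal M(t)w=q(t)w+2\big(\chi*\Re(\bar\psi w)\big)\psi,\qquad q=V_0+\chi*|\psi|^2.
\]
The operators $\mathcal M(t)$ are bounded on $L^2$ and Lipschitz in $t$. Adding the inequalities for $\pm\lambda u$ and letting $\lambda\to0$, we get
\begin{equation}\label{second}
\mathcal Q(u):=2\int\dot u(t)\Re\la w(t),W\psi(t)\ra\,dt\le0.
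\end{equation}

\emph{Step 2: short pulses.} Fix a positive time and translate it to $0$. Let $u(t)=h^{-1}\theta(t/h)$, with $\theta\in C_c^\infty(0,1)$ real and $h\le1$. Put $\hat\theta(\lambda)=\int\theta(t)e^{-i\lambda t}dt$ and $U(t)=\int_0^tu$. Write
\[
\phi=\psi(0),\qquad f=W\phi,\qquad g=W\dot\psi(0),\qquad b=\Re\la W^2\phi,\Delta\phi\ra,
\]
and let $\omega=\omega(h)=h+\sup_{|t|\le h}\|e^{it\Delta}f-f\|_2$. We claim that
\begin{equation}\label{pulse}
\mathcal Q(u)=\int|\xi|^2\,|\hat\theta(h|\xi|^2)|^2\,|\hat f(\xi)|^2\,d\xi+b\,\hat\theta(0)^2+O(\omega).
\end{equation}
On $[0,h]$ write $w=w_0+w_1$, where
\[
w_0(t)=-i\int_0^tu(s)e^{i(t-s)\Delta}f\,ds,\qquad
w_1(t)=-i\int_0^te^{i(t-s)\Delta}\big[u(s)W(\psi(s)-\phi)+\mathcal M(s)w(s)\big]ds.
\]
In $L^2$ we have $w_1=O(h)$, $w_0=-iUf+O(\omega)$, and $W\psi(t)=f+tg+O(h^2)$. Since $\Re(\bar\phi\,if)=0$, also $\mathcal M(s)w(s)=-iU(s)q(0)f+O(\omega)$. In $\la w_1,f\ra$ we move the propagator onto $f$ and then drop it, at a cost of $O(h\omega)$. This gives
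\begin{align*}
\Re\la w,W\psi\ra-\Re\la w_0,f\ra
&=\Im\la f,g\ra\Big(tU(t)-\int_0^tsu(s)\,ds\Big)-\la q(0)f,f\ra\int_0^tU+O(h\omega)\\
&=-b\int_0^tU+O(h\omega).
\end{align*}
The last equality holds because $g=iW\Delta\phi-iq(0)f$, so that $\Im\la f,g\ra=\la q(0)f,f\ra-b$.

Multiply by $2\dot u$ and integrate. Since $\int|\dot u|=O(1/h)$, the right side gives $2b\int uU+O(\omega)=b\,\hat\theta(0)^2+O(\omega)$. In the term with $w_0$, integrate by parts in $t$ for each fixed $\xi$. The result is $|\hat f(\xi)|^2$ times
\[
2|\xi|^2\iint_{s<t}u(t)u(s)\cos\big((t-s)|\xi|^2\big)\,ds\,dt=|\xi|^2|\hat\theta(h|\xi|^2)|^2.
\]
This proves \eqref{pulse}.

\emph{Step 3: two choices of $\theta$.} First take $\theta\ne0$ with $\hat\theta(0)=0$. Being analytic, $\hat\theta$ has no zero on some interval $[\lambda_0,4\lambda_0]$ with $\lambda_0>0$. By \eqref{second} and \eqref{pulse},
\[
\int_{\lambda_0\le h|\xi|^2\le4\lambda_0}|\hat f|^2\,d\xi\les h\,\omega(h).
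\]
If $f\in H^s$ with $0\le s<2$, then $\omega(h)\les h^{s/2}$, and so $f\in H^{s'}$ for all $s'<1+s/2$. By iteration, $f\in H^s$ for every $s<2$.

Next take $\hat\theta(0)=1$ and let $h\to0$. We get $\|\nabla f\|_2^2+b\le0$. For a spatial difference quotient $D$, with $W'$ the corresponding translate of $W$, one has
\[
D(W^2\phi)=(W+W')Df-WW'D\phi.
\]
So $W^2\phi\in H^1$, with gradient $2W\nabla f-W^2\nabla\phi$. Therefore $\|\nabla f\|_2^2+b=\|\nabla f-W\nabla\phi\|_2^2$, and
\begin{equation}\label{grad}
\nabla(W\phi)=W\nabla\phi.
\end{equation}

\emph{Step 4: the Laplacian of $W\phi$.} By Lemma \ref{ucp}, $\phi\in C^{1,\alpha}_{loc}$ for all $\alpha<1$. On $\{\phi\ne0\}$, the function $W=f/\phi$ has zero gradient by \eqref{grad}, so it is locally constant.

Near a point where $\phi=0$ and $\partial_j\phi\ne0$, the zeros of $\phi$ lie on a $C^1$ graph transverse to the $x_j$ direction, and $W$ is constant on each side of it. There $W=\partial_jf/\partial_j\phi$ belongs to $H^{3/4}_{loc}$, so it is continuous on almost every line in the $x_j$ direction. Hence the two constants agree. Thus $W$ is also locally constant on $\{\nabla\phi\ne0\}$.

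Let $v$ be the real or imaginary part of some $\partial_j\phi$, and let $v_\eps=(|v|-\eps)_+\operatorname{sgn}v$. Near each point, either $v_\eps$ vanishes or $W$ is constant. So $\nabla(Wv_\eps)=W\nabla v_\eps$. Since $v_\eps\to v$ in $H^1$, the same identity holds for $v$. With \eqref{grad} this gives $\Delta(W\phi)=W\Delta\phi$.

\emph{Step 5: conclusion.} We have shown that $\Delta(W\psi(z))=W\Delta\psi(z)$ for all real $z>0$, and hence in the whole strip. So for every constant $c$, the function $(W-c)\psi$ solves the same linear equation $i\Psi'+\Delta\Psi=q\Psi$ as $\psi$. By Step 4 we can choose $c$ so that $W=c$ on a ball. Lemma \ref{ucp} gives $(W-c)\psi=0$. Then $\psi$ vanishes on $\{W\ne c\}$, which has positive measure, and Lemma \ref{ucp} gives $\psi=0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{nodiv}
There is no divergent sequence.
\end{corollary}
\begin{proof}
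Otherwise let $K$ be given by Proposition \ref{compact}. Take $\phi\in K$ and let it evolve with $u=0$. Along some $t_n\to\infty$, the states converge to a point $\phi'\in K$. By Lemma \ref{weak}, the solution with data $\phi'$ stays in $K$ for all $t\in\R$. By Proposition \ref{heat}, $\Wk(\phi',u)>0$ for some $u$. By continuity, $\Wk(\phi,u(\cdot-t_n))>0$ for large $n$.

Since $K$ is compact, there are $c>0$ and finitely many controls $u_1,\dots,u_J$, supported in some $(0,T)$, with $\max_j\Wk(\cdot,u_j)\ge c$ on $K$. Start anywhere in $K$, and on each interval $[kT,(k+1)T]$ use the translate of a maximizing $u_j$. Shift time by $nT$ and let $n\to\infty$ along a subsequence. We obtain a solution on $\R$ that stays in $K$. Its control is a concatenation of the $u_j$, and the work on every block is at least $c$.

By Proposition \ref{regular}, this solution lies in $C_b^1L^2\cap C_bH^2$. So its energy is bounded, and yet it increases by at least $c/2$ on every block. This is impossible.
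\end{proof}

\subsection{Proofs of the main results}
Theorem \ref{linear} was proved in Section \ref{slinear}, and Corollary \ref{cor} follows from Theorem \ref{main} and \cite{MMRZ}.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Global existence was shown with \eqref{local}. By Corollary \ref{nodiv}, some $p_\Lambda$ is bounded below on the data of mass at most $m$. By \eqref{khas}, $\E_y\|\psi\|_S^4\les1$. Since $\|\N(\psi)\|_{L^1L^2}\les\|\psi\|_S^2\|\phi\|_2$, Theorem \ref{linear} gives $\E_y\|\psi\|_S^2\les\|\phi\|_2^2$. So $p_\Lambda(\phi)\ge1/2$ for $\Lambda=C\|\phi\|_2$, and a second use of \eqref{khas} gives \eqref{expmoment}. Scattering follows from Lemma \ref{radiation}(b).

(ii) Let $\Sigma=\|\psi\|_S^2+\|\tilde\psi\|_S^2$. By \eqref{stab} and conservation of mass, for $0<\theta\le1$,
\[
\|\N(\psi)-\N(\tilde\psi)\|_{L^1L^2}\les\Sigma\,e^{C\theta\Sigma}\|\phi-\tilde\phi\|_2^\theta.
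\]
By \eqref{expmoment}, $\E_y\Sigma^2e^{2C\theta\Sigma}\les1$ when $\theta\mu$ is small enough. Apply Theorem \ref{linear} to $\psi-\tilde\psi$.

(iii) By \eqref{tri}, $\|\N(f)\|_{H^1}\les\|f\|_{2^*,2}^2\|f\|_{H^1}$, and $\N$ is locally Lipschitz on $H^1$. So for a bounded time-independent potential, $H^1$ regularity persists and energy is conserved; see \cite[Chapter 3]{Caz}.

We first check that the energy is coercive. By stability for \eqref{free}, $\A(m')<\infty$ for some $m'>m$. If $f\in H^1$ had mass at most $m'$ and $\En(f,0)<0$, its solution $v$ of \eqref{free} would satisfy $\|v(t)\|_{2^*,2}^2\gtrsim-\En(f,0)$ for all $t$. This contradicts $v\in S(\R)$. Applying $\En(\cdot,0)\ge0$ to $\sqrt{m'/m}\,f$, we find that
\begin{equation}\label{coercive}
c\|\nabla f\|_2^2-C\|f\|_2^2\le\En(f,V)\le C\|f\|_{H^1}^2\qquad\text{for }\|f\|_2^2\le m,\ V\in\mathcal V.
\end{equation}
Set $\En=+\infty$ outside $H^1$. By \eqref{tri} and \eqref{coercive}, $\En$ is then lower semicontinuous in $(f,V)\in L^2\times\mathcal V$ on this ball.

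Fix $T$ and $n$. Let $t_0=0$, and let the steps $t_{k+1}-t_k$ be uniform on $[1/n,2/n]$, independent of each other and of $X$. Let $\psi^n$ be the solution along the path that equals $V_{X_{t_k}}$ on $[t_k,t_{k+1})$. Its energy changes only at the times $t_{k+1}$, by
\[
\frac12\int\big(V_{X_{t_{k+1}}}-V_{X_{t_k}}\big)|\psi^n(t_{k+1})|^2\,dx.
\]
Given the grid and the process up to time $t_k$, the function $\psi^n(t_{k+1})$ is known. By \eqref{generator}, the conditional mean of the jump is at most $Cn^{-1}\|\psi^n(t_{k+1})\|_{2^*,2}^2$. Averaging over $t_{k+1}$ bounds this by $C\|\psi^n_k\|_{S(t_k,t_k+2/n)}^2$, where $\psi^n_k$ is the continuation of $\psi^n(t_k)$ with the potential frozen. On that interval $\|\psi_k^n-\psi^n\|_S\les1/n$, by stability. Sum over the $k$ with $t_k<T$, and let $T_n$ be the first grid point in $[T,\infty)$. We obtain
\[
\E\,\En\big(\psi^n(T_n),V_{X_{T_n}}\big)\le\En(\phi,V_y)+C\,\E\|\psi^n\|_{S(0,T+2/n)}^2+O\big((T+1)/n\big).
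\]

A right-continuous function has only countably many discontinuities. So the approximate paths converge to $V_{X_t}$ in $L^2_{loc}L^d$, and $\psi^n\to\psi$ in $CL^2\cap S$ on bounded intervals, with uniform bounds. Also $V_{X_{T_n}}\to V_{X_T}$ by right-continuity. Fatou's lemma gives
\[
\E_y\En(\psi(T),V_{X_T})\le\En(\phi,V_y)+C\,\E_y\|\psi\|_{S(0,T)}^2.
\]
By the Markov property, $\E_y\En(\psi(t),V_{X_t})-C\E_y\|\psi\|_{S(0,t)}^2$ is therefore nonincreasing in $t$. Together with (i) and \eqref{coercive}, this proves both the bound and the convergence.

For the converse, let $\A(m)=\infty$. Take a solution $v$ of \eqref{free} on some $[0,T]$, of mass at most $m$, with $\|v\|_{S(0,T)}>\Lambda+1$. As $|x_0|\to\infty$, $\|V\,v(\cdot,\cdot-x_0)\|_{L^1L^2}\to0$ uniformly over all paths, because $\mathcal V$ is compact in $L^d$. By stability on $[0,T]$, the data $\phi=v(0,\cdot-x_0)$ have the required property for large $|x_0|$.
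\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} M. Beceanu, A. Soffer, \emph{A semilinear Schr\"odinger equation with random potential}, arXiv:1903.03451.
\bibitem{BS2} M. Beceanu, A. Soffer, \emph{The Schr\"odinger equation with potential in random motion}, arXiv:1111.4584.
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CS} P. Constantin, J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988).
\bibitem{dFG} D. G. de Figueiredo, J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations 17 (1992).
\bibitem{DKM} T. Duyckaerts, C. Kenig, F. Merle, \emph{Classification of radial solutions of the focusing, energy-critical wave equation}, Camb. J. Math. 1 (2013).
\bibitem{Enss} V. Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering I}, Comm. Math. Phys. 61 (1978).
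\bibitem{FXZ} C. Fan, W. Xu, Z. Zhao, \emph{Long time behavior of stochastic NLS with a small multiplicative noise}, arXiv:2111.07212.
\bibitem{HR} J. K. Hale, G. Raugel, \emph{Regularity, determining modes and Galerkin methods}, J. Math. Pures Appl. 82 (2003).
\bibitem{HJW} A. Hassell, Q. Jia, X. Wu, \emph{Scattering in spacetime cones for the nonlinear Schr\"odinger equation}, arXiv:2610.29265.
\bibitem{HRZ} S. Herr, M. R\"ockner, D. Zhang, \emph{Scattering for stochastic nonlinear Schr\"odinger equations}, Comm. Math. Phys. 368 (2019).
\bibitem{IS} A. Ionescu, W. Schlag, \emph{Agmon--Kato--Kuroda theorems for a large class of perturbations}, Duke Math. J. 131 (2006).
\bibitem{JK} D. Jerison, C. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. 121 (1985).
\bibitem{JL} R. Joly, C. Laurent, \emph{Stabilization for the semilinear wave equation with geometric control condition}, Anal. PDE 6 (2013).
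\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{KM} C. Kenig, F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).
\bibitem{KPV} C. Kenig, G. Ponce, L. Vega, \emph{Small solutions to nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).
\bibitem{Kh} R. Z. Khas'minskii, \emph{On positive solutions of the equation $\mathfrak Au+Vu=0$}, Theory Probab. Appl. 4 (1959).
\bibitem{KoT} H. Koch, D. Tataru, \emph{Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. 267 (2006).
\bibitem{Loy} C. Loyola, \emph{Unique continuation and stabilization for nonlinear Schr\"odinger equations under the Geometric Control Condition}, arXiv:2510.14632.
\bibitem{MMRZ} Z. Ma, C. Miao, M. Rosenzweig, J. Zheng, \emph{Global well-posedness and scattering for mass-critical Hartree equation}, arXiv:2609.28454.
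\bibitem{P1} C.-A. Pillet, \emph{Some results on the quantum dynamics of a particle in a Markovian potential}, Comm. Math. Phys. 102 (1985).
\bibitem{P2} C.-A. Pillet, \emph{Asymptotic completeness for a quantum particle in a Markovian short range potential}, Comm. Math. Phys. 105 (1986).
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.
\bibitem{Tao} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. 4 (2007).
\bibitem{TVZ} T. Tao, M. Visan, X. Zhang, \emph{Minimal-mass blowup solutions of the mass-critical NLS}, Forum Math. 20 (2008).
\end{thebibliography}

\end{document}
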